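\documentclass[letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\newcommand{\G}{\mathsf{G}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Ht}{\mathsf{Ht}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Nb}{\mathbb{N}}
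\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Geometric rigidity of Furstenberg measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study smooth conformal maps which carry one Furstenberg measure on the real or complex projective line to a measure that is not singular to another. For finitely supported Zariski dense random walks with algebraic entries, whose measures have less than full dimension, we prove that such a map is piecewise M\"obius on the non-singular part. The M\"obius maps that occur lie in finitely many cosets, and each of them makes the two groups commensurable. The groups may be dense and the overlaps are arbitrary. As an application, the measure class determines the group up to finite index, and non-singularity at one archimedean place forces non-singularity at every other place where the groups are unbounded.
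\end{abstract}

\maketitle

\section{Introduction}

Given two measures $\nu_1$ and $\nu_2$ of dynamical origin, the \emph{geometric rigidity problem} asks for a description of the smooth maps $\varphi$ such that $\varphi_*\nu_2$ is not singular to $\nu_1$. Hochman formulated this problem, with the expectation that such maps are few and reflect the structure that produced the measures. He proved the following theorem, which extends the measure rigidity theorem of Rudolph and Johnson.

\begin{theorem}[Hochman \cite{H12}] \label{thm:Hochman}
Suppose $\nu_1$ and $\nu_2$ are ergodic invariant measures for $x \mapsto ax \bmod 1$ and $x \mapsto bx \bmod 1$ respectively, with dimensions strictly between $0$ and $1$.
\begin{enumerate}
\item If $a$ and $b$ are not powers of a common integer, then $\varphi_*\nu_2 \perp \nu_1$ for every $C^2$ diffeomorphism $\varphi$.
\item If $\varphi$ is a diffeomorphism and $\varphi_*\nu_1$ is equivalent to $\nu_1$ on a set $E$, then $\abs{\varphi'}$ is a rational power of $a$ at $\nu_1$-a.e. point of $\varphi^{-1}E$.
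\end{enumerate}
\end{theorem}

Hochman remarked that analogues should hold for more general interval maps and in higher dimensions, but that his method does not apply to them directly. For self-similar sets satisfying separation conditions, related questions were studied by Elekes--Keleti--M\'ath\'e \cite{EKM} and Feng--Wang \cite{FW}.

For stationary measures of random walks, Kim and Zimmer \cite{KZ} showed that non-singularity forces the two groups to be commensurable, provided that both lie in one group acting \emph{properly} on a Gromov hyperbolic space. Properness enters their proof at a decisive point: two sample paths which are close in the space then differ by one of finitely many group elements. For a dense group of M\"obius transformations this fails. The stationary measure is then a sum of copies of itself which overlap in infinitely many relative positions.

In this paper, we solve the geometric rigidity problem for Furstenberg measures on the projective line which have algebraic parameters and less than full dimension, with
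\begin{center}
\emph{no discreteness assumption and no restriction on overlaps.}
\end{center}

Here is the precise setting. Let $\Kb$ be $\Rb$ or $\Cb$, let $d := \dim_{\Rb}\Kb$, and let $\G := \PSL_2(\Kb)$ act on $X := \mathbb{P}^1(\Kb)$. We call a probability measure $\mu$ on $\G$ \emph{admissible} if its support is finite and generates a Zariski dense subgroup of $\G$, viewed as a real algebraic group. We call it \emph{algebraic} if in addition the matrices in its support have algebraic entries. An admissible $\mu$ has a unique stationary probability measure $\nu = \mu * \nu$ on $X$, its \emph{Furstenberg measure}, and $\nu$ is exact dimensional.

For $0 < \beta \le 1$, a \emph{conformal $C^{1+\beta}$ map} is a $C^{1+\beta}$ diffeomorphism $\varphi$ from an open set $U \subset X$ onto its image in $X$, which is orientation-preserving if $\Kb = \Rb$ and holomorphic if $\Kb = \Cb$. Two subgroups are \emph{commensurable} if they share a subgroup of finite index.

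\begin{theorem} \label{thm:main}
For $j = 1,2$ assume
\begin{itemize}
\item $\mu_j$ is an algebraic probability measure on $\G$,
\item $\Ga_j$ is the group generated by the support of $\mu_j$, and
\item $\nu_j$ is the Furstenberg measure of $\mu_j$.
\end{itemize}
Suppose $\dim \nu_1 < d$, and let
$$
\Sigma := \{ g \in \G : g_*\nu_2 \text{ is not singular to } \nu_1 \}.
$$
\begin{enumerate}
\item For every $g \in \Sigma$, the groups $\Ga_1$ and $g\Ga_2 g^{-1}$ are commensurable.
\item The set $\Sigma$ is contained in finitely many left cosets of $\Ga_2$.
\item Suppose $\varphi : U \to X$ is a conformal $C^{1+\beta}$ map and $E \subset U$ is a Borel set with $\nu_2(E) > 0$ and $\varphi_*(\nu_2|_E) \ll \nu_1$. Then, up to a $\nu_2$-null set, $E$ is a countable union of sets on each of which $\varphi$ agrees with an element of $\Sigma$. If $\varphi$ is analytic and $U$ is connected, then $\varphi$ is the restriction of an element of $\Sigma$.
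\end{enumerate}
\end{theorem}

Thus a Furstenberg measure as above determines its group up to commensurability, and any smooth conformal image of it does so up to conjugacy and commensurability. Orientation-reversing maps are covered by conjugating $\mu_2$ by $x \mapsto -x$ if $\Kb = \Rb$, or by $x \mapsto \bar x$ if $\Kb = \Cb$.

\begin{remark}
The dimension hypothesis cannot be dropped. Bourgain \cite{B12} constructed algebraic measures on $\PSL_2(\Rb)$ whose Furstenberg measures are absolutely continuous. If $\mu_1 = \mu_2$ is such a measure, then $\Sigma$ contains a neighborhood of the identity.

By Hochman--Solomyak \cite{HS} and Rapaport--Ren \cite{RR}, an algebraic $\mu$ satisfies $\dim \nu = \min\{d, h/\chi\}$, where $h$ is the random walk entropy and $\chi$ is twice the Lyapunov exponent. So our hypothesis reads $h < d\chi$. For $\Kb = \Rb$, Paik and Shmalo \cite{PS} have announced that $\nu$ is absolutely continuous when $h > \chi$. We do not treat the borderline case $h = d\chi$, nor matrices with transcendental entries. Algebraicity is used only in Section~\ref{sec:arithmetic}.
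\end{remark}

\subsection{Symmetries of a Furstenberg measure}

When the support of $\mu$ generates a group $\Ga$ as a semigroup, stationarity shows that $\Ga$ preserves the measure class of $\nu$. Taking $\mu_1 = \mu_2$ in Theorem~\ref{thm:main}, we see that there are almost no other symmetries.

\begin{corollary} \label{cor:symmetries}
Suppose $\mu$ is algebraic, its support generates the group $\Ga$ as a semigroup, and $\dim \nu < d$. Then the group of analytic conformal diffeomorphisms of $X$ preserving the measure class of $\nu$ is a subgroup of $\G$ containing $\Ga$ with finite index.
\end{corollary}

\subsection{Arithmetic consequences}

By a construction of Kaimanovich--Le Prince \cite{KLP}, every finitely generated Zariski dense subgroup of $\PSL_2(\Rb)$ carries finitely supported generating measures with $\dim \nu < 1$. This applies to the dense subgroups $\PSL_2(\Zb[1/p])$, where $p$ is prime. Each finite index subgroup of $\PSL_2(\Zb[1/p])$ contains an element of trace $\pm(p^n + p^{-n})$ with $n \ge 1$. So Theorem~\ref{thm:main} gives the following counterpart of Theorem~\ref{thm:Hochman}(1).

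\begin{corollary} \label{cor:23}
Suppose $\mu_1$ and $\mu_2$ are finitely supported and generate $\PSL_2(\Zb[1/2])$ and $\PSL_2(\Zb[1/3])$ respectively. If $\dim \nu_1 < 1$, then
$$
\varphi_*\nu_2 \perp \nu_1
$$
for every $C^{1+\beta}$ diffeomorphism $\varphi$ of the circle.
\end{corollary}

Our proof also transports non-singularity to Galois conjugates and to $p$-adic fields.

\begin{corollary} \label{cor:places}
In the setting of Theorem~\ref{thm:main}, suppose $\nu_1$ and $\nu_2$ are not singular. Let $\Lb$ be a number field containing the matrix entries of $\Ga_1$ and $\Ga_2$, and let $\Lb_v$ be a completion of $\Lb$ over which both groups are unbounded. Then the Furstenberg measures of $\mu_1$ and $\mu_2$ on $\mathbb{P}^1(\Lb_v)$ are not singular.
\end{corollary}

\subsection{Organization}

In Section~\ref{sec:setup}, we state a shadowing theorem for pairs of sample paths and deduce the results above from it. The plan of comparing two paths with a common limit for a positive proportion of time, and the maximum principle which then yields finite index, are taken from Kim--Zimmer \cite{KZ}. Sections~\ref{sec:few maps}--\ref{sec:arithmetic} prove the shadowing theorem, and thereby supply a substitute for properness. In Section~\ref{sec:few maps}, we turn the entropy growth theorems of \cite{HS, RR} into a counting estimate. In Sections~\ref{sec:limit point} and~\ref{sec:relative}, we apply this estimate twice to show that, most of the time, the relative position of the two paths lies in a fixed set which is small at all scales. In Section~\ref{sec:arithmetic}, we show that the relative position is then very close to an algebraic point of bounded height.

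\section{Admissible random walks and the shadowing theorem} \label{sec:setup}

In this section, we fix notation, collect the known results that we use, and state the theorem from which the statements in the introduction follow.

\subsection{Notation}

Logarithms are in base $2$. We use the metrics
$$
\dist([v],[w]) := \frac{\abs{\det(v,w)}}{\norm{v}\norm{w}} \quad \text{and} \quad \dist(g,h) := \min_{\pm} \norm{g \pm h}
$$
on $X$ and $\G$, and write $\Nc_r(A)$ for the open $r$-neighborhood of a set $A$. Let
$$
\abs{g} := \norm{g}^2 \quad \text{and} \quad \G_M := \{ g \in \G : \abs{g} \le M \}.
$$
For $x \in X$, fix a unitary $\mathsf{k}_x \in \G$ with $\mathsf{k}_x[e_1] = x$, and set
$$
z_{x,t} := \mathsf{k}_x \diag(2^{t/2}, 2^{-t/2}).
$$
Every $g \in \G$ can be written as $z_{g^+, \log\abs{g}}\,\mathsf{k}$ with $g^+ \in X$ and $\mathsf{k}$ unitary. We set $g^- := \mathsf{k}^{-1}[e_2]$. The following facts are elementary.
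\begin{enumerate}[label=(G\arabic*)]
\item\label{G:lip} The maps $g^{\pm 1}$ are $\abs{g}$-Lipschitz on $X$. Outside the ball $B(g^-,\rho)$, the map $g$ is $(\rho^2\abs{g})^{-1}$-Lipschitz and takes values within $(\rho\abs{g})^{-1}$ of $g^+$.
\item\label{G:frame} If $2^t/A \le \abs{g} \le A2^t$, then $|z_{x,t}^{-1}g|$ is comparable to $1 + 4^t\dist(x,g^+)^2$, with constants depending only on $A$.
\item\label{G:three} If $x_1,x_2,x_3 \in X$ are $\rho$-separated and $g,h \in \G_M$, then
$$
\dist(g,h) \le O_M(\rho^{-O(1)}) \max_i \dist(gx_i,hx_i).
$$
\end{enumerate}
Indeed, \ref{G:lip} holds because $g$ divides $\dist([v],[w])$ by $\norm{gv}\norm{gw}$ for unit vectors $v,w$. For \ref{G:frame}, multiply out $z_{x,t}^{-1}z_{g^+,t}$. For \ref{G:three}, write $h^{-1}g$ in a basis in which the three points are $[e_1]$, $[e_2]$, $[e_1+e_2]$.

We embed $X$ and $\G$ in Euclidean spaces by $[v] \mapsto vv^*/\norm{v}^2$ and $g \mapsto g \otimes g$. These maps are bi-Lipschitz on $X$ and on each $\G_M$. For $t \in \Nb$, let $\Dc_t$ be the partition of $X$ or $\G$ induced by the dyadic cubes of side $2^{-t}$. We write $\Dc_t(x)$ for the cell containing $x$, and $\#_t(A)$ for the number of cells meeting $A$. The entropy of a measure or a random variable with respect to $\Dc_t$ is denoted by $H_t$. For each cell $I \in \Dc_t$ of $X$, fix $x_I \in I$ and set $z_I := z_{x_I,t}$.

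The \emph{upper} density of $S \subset \Nb$ is denoted by $\dens(S)$. We use the one-sided maximal inequality in the following form.

\begin{lemma} \label{lem:maximal}
Suppose $a_t \ge 0$ and $\limsup_{T} \frac1T\sum_{t<T} a_t \le a$. Then for $\lambda > 0$,
$$
\dens\Big\{ t : \sum_{i<\ell} a_{t+i} > \lambda\ell \text{ for some } \ell \ge 1 \Big\} \le a/\lambda.
$$
\end{lemma}

\begin{proof}
We may assume $a < \lambda$. Going from left to right, cover the elements of this set in $[0,T)$ by disjoint intervals on which the average of $a_t$ exceeds $\lambda$. Let $[0,T')$ be the union of $[0,T)$ and these intervals. Their total length is at most $(a/\lambda + o(1))T'$. So at least $(1 - a/\lambda - o(1))T$ integers of $[0,T')$ are uncovered, and these all lie in $[0,T)$.
\end{proof}

\subsection{Random walks}

Suppose $\mu$ is admissible and its support generates the group $\Ga$. Let $\Pb := \mu^{\Nb}$ be the law of $\omega = (g_1,g_2,\dots)$, let $\sigma$ be the shift, and let $w_n := g_1\cdots g_n$. Write $\Bc_n$ for the $\sigma$-algebra generated by $g_1,\dots,g_n$, and fix $o \in X$. There are constants $c, C > 0$ for which the following hold.
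\begin{enumerate}[label=(W\arabic*)]
\item\label{W:drift} Almost surely $\frac1n\log\abs{w_n} \to \chi > 0$, and $\Pb(\log\abs{w_n} \le \chi n/2) \le C2^{-cn}$.
\item\label{W:contract} Almost surely $w_n o$ converges to a point $\xi = \xi(\omega)$ with law $\nu$. The $w_n$-images of a point of $\Hb^{d+1}$ also converge to $\xi \in X = \partial\Hb^{d+1}$, and $\xi(\omega) = w_n\xi(\sigma^n\omega)$. Moreover, for all $x \in X$,
$$
\Pb\big(\dist(w_nx,w_no) > 2^{-cn}\big) \le C2^{-cn}.
$$
\item\label{W:Frostman} For all $x \in X$ and $r > 0$, we have $\nu(B(x,r)) \le Cr^c$.
\item\label{W:exact} For $\nu$-a.e. $x$, we have $-\frac1t\log\nu(\Dc_t(x)) \to \alpha := \dim\nu$.
\item\label{W:growth} Suppose $\alpha < d$. There is a neighborhood of the identity in $\G$ such that for every $\delta > 0$ there is $c_\delta > 0$ with the following property. If $m$ is large enough and $\theta$ is a probability measure on this neighborhood with $H_m(\theta) \ge \delta m$, then $H_m(\theta * \nu) \ge (\alpha + c_\delta)m$.
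\item\label{W:Kesten} For every abelian subgroup $Z < \Ga$ and $h \in \Ga$, we have $\Pb(w_n \in Zh) \le C2^{-cn}$.
\end{enumerate}
Properties \ref{W:drift}--\ref{W:Frostman} are classical results of Furstenberg, Le Page, and Guivarc'h; see \cite{BL, BQ}. For \ref{W:exact}, see \cite[Theorem 1.1]{HS} and \cite[Appendix]{RR}. Property \ref{W:growth} is \cite[Section 5.5]{HS} for $\Kb = \Rb$ and \cite[Theorem 1.3]{RR} for $\Kb = \Cb$; both build on the inverse theorems for entropy originating in \cite{H14}. For \ref{W:Kesten}, note that $\Ga$ is non-amenable, so convolution by $\mu$ has spectral radius less than one on $\ell^2(\Ga)$ by \cite{DG}. Since $Z$ is amenable, $\ell^2(Z\backslash\Ga)$ is weakly contained in $\ell^2(\Ga)$. So $\Pb(w_n \in Zh)$ is at most the norm of $\mu^{*n}$ on $\ell^2(\Ga)$.

We parametrize sample paths by scale. For $t \in \Nb$, let
$$
\tau(t) := \min\{ n \ge 0 : \abs{w_n} \ge 2^t \}, \quad \ga_t := w_{\tau(t)}, \quad \text{and} \quad \xi_t := \ga_t^{-1}\xi.
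$$
With $b := 2\max_{g \in \supp\mu}\abs{g}$, we have almost surely
\begin{equation} \label{eqn:tau}
2^t \le \abs{\ga_t} < b2^t, \qquad \tau(t+\ell) - \tau(t) \ge \frac{\ell}{\log b} - 1, \qquad \frac{\tau(t)}{t} \to \frac1\chi.
\end{equation}
In particular, the fibers of $\tau$ have bounded size, and $\dens(\tau^{-1}S) = O_\mu(\dens(S))$ for all $S \subset \Nb$. So for every event $\Ec$, the Birkhoff ergodic theorem gives
\begin{equation} \label{eqn:Birkhoff}
\dens\{ t : \sigma^{\tau(t)}\omega \in \Ec \} = O_\mu(\Pb(\Ec)) \quad \text{almost surely.}
\end{equation}

When there are two measures, the symbols $\omega, w_n, \xi, \tau, \ga_t, \xi_t$ refer to $\mu_1$, and their primed versions refer to $\mu_2$. We write $\Pb_j$ and $\chi_j$ for the path measure and the exponent of $\mu_j$.

\subsection{Main result}

\begin{theorem}[Shadowing] \label{thm:shadow}
Suppose $\mu_1,\mu_2$ are algebraic, $\dim\nu_1 = \dim\nu_2 < d$, and $0 < \beta \le 1$. There is a finite set $\Fc \subset \G$ with the following property.

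For every conformal $C^{1+\beta}$ map $\varphi : U \to X$, there are sets $\Omega_j$ with $\Pb_j(\Omega_j) = 1$ such that: If $\omega \in \Omega_1$ and $\omega' \in \Omega_2$ satisfy $\xi' \in U$ and $\varphi(\xi') = \xi$, then there is $f \in \G$ with $f\xi' = \xi$ for which
$$
\{ n \in \Nb : w_n^{-1} f w'_m \in \Fc \text{ for some } m \}
$$
has positive lower density.
\end{theorem}

The element $f$ belongs to the countable set $\Ga_1\Fc\Ga_2$. Two distinct elements of $\G$ agree at no more than two points, and $\nu_2$ has no atoms. So, after removing a null set from $\Omega_2$,
\begin{equation} \label{eqn:f equals g}
\varphi = g \in \G \quad \Longrightarrow \quad f = g.
\end{equation}

\subsection{Proofs of the results in the introduction}

We postpone the proof of Theorem~\ref{thm:shadow} and first derive its consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exact dimension is preserved by diffeomorphisms and by passing to a non-zero absolutely continuous measure. So all three statements are vacuous unless $\dim\nu_2 = \dim\nu_1$, which we now assume. Note that the limit points of the paths in a set of full $\Pb_j$-measure form a set of full $\nu_j$-measure.

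Fix $g \in \Sigma$ and consider the Markov chain $y_n := w_n^{-1}g\Ga_2$ on the countable set $\mathcal{O} := \Ga_1 g\Ga_2/\Ga_2$. By Theorem~\ref{thm:shadow} and \eqref{eqn:f equals g}, with positive probability $y_n$ lies in the finite set $\Fc\Ga_2/\Ga_2$ for a set of $n$ of positive lower density.

We now argue as in \cite[Section 5]{KZ}. Let $\lambda$ be a pointwise subsequential limit of the Ces\`aro averages of the laws of $y_n$. It is a finite measure on $\mathcal{O}$, it is non-zero by Fatou's lemma, and
$$
\lambda(y) = \sum_h \mu_1(h)\lambda(hy) \quad \text{for all } y \in \mathcal{O}.
$$
The set on which $\lambda$ is maximal is finite, non-empty, and mapped into itself by each $h \in \supp\mu_1$. Hence it is $\Ga_1$-invariant, and so $\mathcal{O}$ is finite. This means that $\Ga_1 \cap g\Ga_2g^{-1}$ has finite index in $\Ga_1$. Exchanging the two walks and replacing $g$ by $g^{-1}$ completes the proof of (1).

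We have also shown that $\Ga_1 g\Ga_2$ meets $\Fc$ and consists of finitely many left cosets of $\Ga_2$. Since $\Fc$ is finite and does not depend on $g$, this proves (2).

In (3), for $\nu_2$-a.e. $x \in E$ there are $\omega \in \Omega_1$ and $\omega' \in \Omega_2$ with $\xi' = x$ and $\xi = \varphi(x)$. So the countably many sets $E_f := \{ x \in E : \varphi(x) = fx \}$, for $f \in \Ga_1\Fc\Ga_2$, cover $E$ up to a null set. If $\nu_2(E_f) > 0$, then $f_*(\nu_2|_{E_f}) \ll \nu_1$ shows that $f \in \Sigma$. Such an $E_f$ is uncountable, so the last assertion follows from the identity theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:places}]
Let $\Pb_{j,x}$ be the law of the $j$-th walk conditioned on converging to $x \in X$. The measure $\int \Pb_{1,x}\otimes\Pb_{2,x}\, d(\nu_1\wedge\nu_2)(x)$ is non-zero, and its marginals are at most $\Pb_1$ and $\Pb_2$. Apply Theorem~\ref{thm:shadow} and \eqref{eqn:f equals g} with $\varphi = \id$. For almost every pair of paths, $w_n^{-1}w'_m$ takes a fixed value along a sequence with $n,m \to \infty$. In the hyperbolic space or Bruhat--Tits tree of $\PSL_2(\Lb_v)$, both paths converge to the boundary $\mathbb{P}^1(\Lb_v)$, and the laws of the limits are the Furstenberg measures \cite{BQ}. The paths are at bounded distance along our sequence, so their limits coincide. The law of the common limit is a non-zero measure dominated by both Furstenberg measures.
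\end{proof}

\section{Few M\"obius maps send mass into a small set} \label{sec:few maps}

In this section, $\mu$ is admissible and $\alpha = \dim\nu < d$. We prove a version of \ref{W:growth} in which only an exponentially small part of $\nu$ is controlled, and this part may vary with the M\"obius map. The form of the statement is modeled on Bourgain's discretized projection theorem \cite{B10}. The proof uses multiscale averaging of entropy, as in \cite{HSh, H14}.

\begin{theorem} \label{thm:few maps}
For every $M \ge 1$ and $\delta > 0$ there exists $\epsilon > 0$ such that for all sufficiently large $L$: If $A \subset X$ is a Borel set with $\#_L(A) \le 2^{(\alpha+\epsilon)L}$, then
$$
\#_L\{ g \in \G_M : \nu(g^{-1}A) \ge 2^{-\epsilon L} \} \le 2^{\delta L}.
$$
\end{theorem}

We first put \ref{W:growth} in a form that can be averaged.

\begin{lemma} \label{lem:linear}
For every $\delta > 0$ there exists $c_1 > 0$ such that: Given $M \ge 1$ and $\zeta > 0$, if $m$ is large enough, then every probability measure $\theta$ on $\G_M$ satisfies
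$$
H_m(\theta * \nu) \ge (\alpha - \zeta)m + c_1\big(H_m(\theta) - \delta m\big).
$$
\end{lemma}

\begin{proof}
First suppose $\theta$ is supported in the neighborhood from \ref{W:growth}, which we may take to be bounded. By concavity of entropy and \ref{W:exact},
$$
H_m(\theta*\nu) \ge H_m(\nu) - O(1) \ge (\alpha - o(1))m.
$$
This suffices when $H_m(\theta) < \delta m$. Otherwise, use \ref{W:growth} and the bound $H_m(\theta) = O(m)$.

In general, partition $\G_M$ into finitely many pieces, each contained in a left translate of this neighborhood. Apply the first case to the translated conditional measures and average, using concavity. The translations and the conditioning contribute an error $O_M(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few maps}]
Let $c_1$ be given by Lemma~\ref{lem:linear} for $\delta/10$. We will choose parameters in the following order: $\zeta$ small, $\rho$ small, $m$ large, $k$ large, $\epsilon$ small, and finally $L$ large. Implicit constants depend only on $\mu$ and $M$ unless indicated.

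We may assume that the set in the statement is non-empty. Let $\Theta$ contain one of its elements from each cell of $\Dc_L$ that it meets. Choose $g$ uniformly from $\Theta$. Given $g$, choose $\omega$ according to $\Pb$ conditioned on $g\xi \in A$. Let $\Qb$ be the joint law, and set $y := g\xi$. All entropies of random variables below are with respect to $\Qb$. By construction,
\begin{equation} \label{eqn:bias}
\Qb(\omega \in \cdot \mid g) \le 2^{\epsilon L}\,\Pb \quad \text{and} \quad H_L(y) \le (\alpha+\epsilon)L.
\end{equation}
In particular, the law of $\omega$ given $g$ has relative entropy at most $\epsilon L$ with respect to $\Pb$.

\medskip
\noindent\emph{Step 1: Three samples determine $g$.} We claim that
\begin{equation} \label{eqn:three}
\log\#\Theta \le 3H_L(y \mid \omega) + O(\epsilon L) + o(L).
\end{equation}
Given $g$, take three independent copies $\omega^1,\omega^2,\omega^3$ of $\omega$, with limits $\xi^1,\xi^2,\xi^3$. The mutual information between $g$ and the triple is at most $3\epsilon L$. By \eqref{eqn:bias} and \ref{W:Frostman}, the three limits are $2^{-2\epsilon L/c}$-separated with probability $1 - o(1)$. In that case, by \ref{G:three}, the points $\xi^i$ and the cells $\Dc_L(g\xi^i)$ leave only $O(2^{O(\epsilon L)})$ possibilities for $g$. Since $\log\#\Theta = O(L)$, we obtain
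$$
\log\#\Theta - 3\epsilon L \le H(g \mid \omega^1,\omega^2,\omega^3) \le 3H_L(y\mid\omega) + O(\epsilon L) + o(L).
$$

\medskip
\noindent\emph{Step 2: At most scales the conditioning is invisible.} Let $J := \lfloor L/m \rfloor$. For $0 \le j < J$, we construct, on an extension of the probability space, a point $\tilde\xi_j$ which has law $\nu$ and is independent of $(g,\Bc_{\tau(jm)})$, so that
\begin{equation} \label{eqn:coupling}
\sum_{j<J} p_j \le \zeta J, \quad \text{where} \quad p_j := \Qb\big(\dist(\xi_{jm},\tilde\xi_j) > 2^{-m}\big).
\end{equation}

Let $D_j$ be the expected relative entropy, with respect to $\mu^{\otimes k}$, of the law of the $k$ increments following time $\tau(jm)$, given $g$ and $\Bc_{\tau(jm)}$. For large $m$ the times $\tau(jm)$ are distinct by \eqref{eqn:tau}, so each increment is used for at most $k$ values of $j$. The chain rule for relative entropy gives $\sum_j D_j \le k\epsilon L$.

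Let $u_j$ be the product of these $k$ increments. By Pinsker's inequality, there is $\tilde u_j$ with law $\mu^{*k}$, independent of $(g,\Bc_{\tau(jm)})$, such that $\Qb(u_j \ne \tilde u_j) \le \sqrt{D_j}$. Let $\tilde\xi_j$ be the image under $\tilde u_j$ of a new independent point with law $\nu$. By stationarity, $\tilde\xi_j$ has law $\nu$. By \ref{W:contract}, we have $\dist(\tilde\xi_j,\tilde u_jo) \le 2^{-ck}$ except with probability $q := C2^{-ck}$.

Next, let $\Ec_n$ be the event that $\dist(\xi(\sigma^n\omega), g_{n+1}\cdots g_{n+k}o) > 2^{-ck}$. It depends only on the increments after time $n$. Under $\Pb$, its conditional probability given the increments after time $n+k$ is at most $q$. Let $N := \lceil 2L/\chi \rceil$, and apply Azuma's inequality backwards in time along each residue class modulo $k$. Together with \ref{W:drift}, this shows that for large $L$, outside an event of $\Pb$-probability at most $2^{-c(k)L}$ with $c(k) > 0$, we have $\tau(L) \le N$ and at most $3qN$ of the events $\Ec_0,\dots,\Ec_N$ occur. If $\epsilon < c(k)$, the exceptional event has $\Qb$-probability $o(1)$ by \eqref{eqn:bias}.

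Provided $2^{-ck} \le 2^{-m-1}$, we conclude that
$$
\sum_{j<J} p_j \le \sum_{j<J}\Big(\sqrt{D_j} + q + \Qb(\Ec_{\tau(jm)})\Big) \le \sqrt{Jk\epsilon L} + qJ + 3qN + o(J).
$$
Since $L$ and $N$ are $O(mJ)$, this gives \eqref{eqn:coupling} when $k$ is large and then $\epsilon$ is small.

\medskip
\noindent\emph{Step 3: An inequality at each scale.} Fix $j < J$ and write $t := jm$. Let
$$
I := \Dc_t\big((g\ga_t)^+\big), \quad S := z_I^{-1}g\ga_t, \quad \text{and} \quad y' := z_I^{-1}y = S\xi_t.
$$
By \ref{G:frame}, we have $S \in \G_{M'}$ for some $M' = M'(\mu,M)$. Let $\Gc$ be the $\sigma$-algebra generated by $\Bc_{\tau(t)}$ and $I$. The point $\tilde\xi_j$ is independent of $(S,\Gc)$. So given $\Gc$, the law of $S\tilde\xi_j$ is $\theta * \nu$, where $\theta$ is the conditional law of $S$. Moreover, $\dist(y', S\tilde\xi_j) \le M'2^{-m}$ except with probability $p_j$. Hence Lemma~\ref{lem:linear} gives
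\begin{equation} \label{eqn:local}
H_m(y' \mid \Gc) \ge (\alpha-\zeta)m + c_1\Big(H_m(S\mid\Gc) - \frac{\delta m}{10}\Big) - O(1 + p_jm).
\end{equation}

We now express both sides in terms of $y$. Let $B$ be the event that $\dist(y',[e_2]) < \rho$. By \ref{W:Frostman}, we have $\Qb(B) \le p_j + \zeta$ when $\rho$ is small and $m$ is large. Outside $B$, it follows from \ref{G:lip} that $y$ is within $\rho^{-1}2^{-t}$ of $I$. So outside $B$, the cells $I$ and $\Dc_t(y)$ determine each other up to $O_\rho(1)$ possibilities. Below, $\Delta_j$ denotes a quantity of size $O_\rho(1) + O((p_j+\zeta)m)$.

Splitting according to whether $B$ occurs, we see that the mutual information of $\Dc_m(y')$ and $\Dc_t(y)$ given $\Gc$ is at most $\Delta_j$. Since $z_I^{-1}$ is $2^t$-Lipschitz, $I$ and $\Dc_{t+m}(y)$ determine $\Dc_m(y')$ up to $O(1)$ possibilities. Thus
\begin{equation} \label{eqn:lower}
H_{t+m}(y \mid \Dc_t(y)) \ge H_m(y' \mid \Dc_t(y),\Gc) - O(1) \ge H_m(y'\mid\Gc) - \Delta_j.
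\end{equation}

On the other hand, $\omega$ and $\Dc_m(S)$ determine $y' = S\xi_t$ up to an error $O(2^{-m})$. So by \ref{G:lip}, outside $B$ the data $\omega$, $I$, $\Dc_m(S)$ determine $\Dc_{t+m}(y)$ up to $O_\rho(1)$ possibilities. On $B$, we use that $\Dc_t(y)$ contains $2^{O(m)}$ cells of $\Dc_{t+m}$. Since $\Gc$ is determined by $\omega$ and $I$, this gives
\begin{equation} \label{eqn:upper}
H_{t+m}(y \mid \Dc_t(y),\omega) \le H_m(S \mid I,\omega) + \Delta_j \le H_m(S\mid\Gc) + \Delta_j.
\end{equation}

\medskip
\noindent\emph{Step 4: Summing over scales.} Combine \eqref{eqn:local}, \eqref{eqn:lower}, and \eqref{eqn:upper}, and sum over $j$ using \eqref{eqn:coupling}. We may assume $c_1 \le 1$. If $m$ is large in terms of $\rho$ and $\zeta$, and $L$ is large, then
$$
(\alpha+\epsilon)L \ge H_L(y) \ge \alpha L + c_1\Big(H_L(y\mid\omega) - \frac{\delta L}{10}\Big) - O(\zeta L).
$$
So $H_L(y\mid\omega) \le \delta L/5$ once $\zeta$ and $\epsilon$ are small compared with $c_1\delta$. Then \eqref{eqn:three} gives $\#\Theta \le 2^{\delta L}$.
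\end{proof}

\section{Limit points almost determine random walks} \label{sec:limit point}

As before, $\mu$ is admissible and $\alpha = \dim\nu < d$. For $A \ge 1$, we say that a cell $I \in \Dc_t$ is \emph{$A$-near} $\ga \in \Ga$ if
$$
2^t \le \abs{\ga} < b2^t \quad \text{and} \quad \dist(x_I,\ga^+) \le A2^{-t}.
$$
Given $t$ and $\ga$, there are $O_A(1)$ such cells. By \ref{G:frame}, each of them satisfies $z_I^{-1}\ga \in \G_M$ with $M = M(\mu,A)$. Write $I_t := \Dc_t(\xi)$.

The goal of this section is to show that, most of the time, the cell $I_t$ leaves few possibilities for $\ga_t$, simultaneously at all resolutions.

\begin{theorem} \label{thm:candidates}
For every $\eta > 0$ there exists $M \ge 1$ such that: For every $\delta > 0$ there are $L_0$ and sets $\Cc_L(I) \subset \G_M$, indexed by $L \ge L_0$ and by the cells $I$ of all levels, with $\#_L(\Cc_L(I)) \le 2^{\delta L}$ and
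$$
\dens\big\{ t : z_{I_t}^{-1}\ga_t \notin \Cc_L(I_t) \text{ for some } L \ge L_0 \big\} \le \eta \quad \text{almost surely.}
$$
\end{theorem}

We start by showing that $\xi_t$ rarely falls into small sets determined by $\ga_t$.

\begin{lemma} \label{lem:avoid}
Suppose sets $Y_L(t,\ga) \subset X$ are given for $L \ge 1$, $t \in \Nb$, and $\ga \in \Ga$. Assume
$$
\nu\big(\Nc_{2^{-L}}(Y_L(t,\ga))\big) \le p_L \quad \text{and} \quad \sum_L L^2p_L < \infty.
$$
Then almost surely
$$
\dens\{ t : \xi_t \in Y_L(t,\ga_t) \text{ for some } L \} = O_\mu\Big(\sum_L p_L\Big).
$$
\end{lemma}

\begin{proof}
Let $Y_{n,L}$ be the union of the sets $Y_L(t,w_n)$ over the boundedly many $t$ with $\tau(t) = n$. It depends only on $g_1,\dots,g_n$. By \eqref{eqn:tau}, it suffices to bound the upper density of the set of $n$ with $\xi(\sigma^n\omega) \in \bigcup_L Y_{n,L}$.

Fix $\zeta > 0$. By \ref{W:contract}, there are integers $k(L) = O_{\mu,\zeta}(L)$ with
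$$
\Pb\big(\dist(\xi,w_{k(L)}o) \ge 2^{-L-1}\big) \le \zeta2^{-L}.
$$
Set $o_{n,L} := g_{n+1}\cdots g_{n+k(L)}o$. By the Birkhoff ergodic theorem, for $n$ outside a set of density at most $\zeta$ we have $\dist(\xi(\sigma^n\omega),o_{n,L}) < 2^{-L-1}$ for all $L$. So it remains to consider the events
$$
B_{n,L} := \{ o_{n,L} \in \Nc_{2^{-L-1}}(Y_{n,L}) \}.
$$
They satisfy $\Pb(B_{n,L}\mid\Bc_n) \le O_\mu(p_L) + \zeta2^{-L}$. By the Borel--Cantelli lemma, only finitely many $B_{n,L}$ with $L > \sqrt n$ occur.

Let $Z_n$ be the indicator of $\bigcup_{L \le \sqrt n}B_{n,L}$. It depends only on the first $n + O(\sqrt n)$ increments. So for $n \le N$, the bounded variables $Z_n - \Eb(Z_n\mid\Bc_n)$ are orthogonal once their indices differ by more than a constant times $\sqrt N$. Their average over $n \le N$ therefore has second moment $O(N^{-1/2})$. Hence it tends to zero almost surely along $N = i^3$, and then along all $N$. Thus
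$$
\dens\{ n : Z_n = 1 \} \le O_\mu\Big(\sum_L p_L\Big) + \zeta.
$$
Letting $\zeta \to 0$ along a sequence finishes the proof.
\end{proof}

\begin{lemma} \label{lem:near}
For every $\eta > 0$ there exists $A \ge 1$ such that, almost surely, $I_t$ is $A$-near $\ga_t$ for all $t$ outside a set of upper density at most $\eta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:avoid} with $Y_L(t,\ga) = B(\ga^-,2^{-L})$ for one large $L$, and with all other sets empty. By \ref{W:Frostman}, outside a set of upper density at most $\eta$ we have $\dist(\xi_t,\ga_t^-) \ge 2^{-L}$. For such $t$, \ref{G:lip} gives $\dist(\xi,\ga_t^+) \le 2^{L-t}$.
\end{proof}

The next lemma is a pointwise form of the uniform entropy dimension of \cite{H14}. See \cite{BKPW} for related results on the magnifications of overlapping self-conformal measures.

\begin{lemma} \label{lem:uniform}
For all $\epsilon,\eta > 0$ there exists $L_0$ such that, almost surely, for all $t$ outside a set of upper density at most $\eta$,
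$$
\nu(I_{t+L}) \ge 2^{-(\alpha+\epsilon)L}\nu(I_t) \quad \text{for all } L \ge L_0.
$$
\end{lemma}

\begin{proof}
Fix $0 < \zeta < \min\{\alpha,\epsilon\eta/6\}$, and let $A$ be given by Lemma~\ref{lem:near} for $\zeta/2$. For a large integer $m$, set
$$
F(t) := -\log\nu(I_t) \quad \text{and} \quad f_t := \frac{F(t+m)-F(t)}{m} \ge 0.
$$
A cell $I \in \Dc_t$ contains at most $2^{(\alpha-\zeta)m}$ cells $I' \in \Dc_{t+m}$ with $\nu(I') > 2^{-(\alpha-\zeta)m}\nu(I)$. Let $Y_m(t,\ga)$ be the union of the sets $\ga^{-1}I'$ over all such $I'$ and all $I$ which are $A$-near $\ga$. By \ref{G:lip}, the $2^{-m}$-neighborhood of this set meets $O_A(2^{(\alpha-\zeta)m})$ cells of $\Dc_m$. By \ref{W:exact}, the measure of this neighborhood tends to zero as $m \to \infty$, uniformly in $t$ and $\ga$. So by Lemma~\ref{lem:avoid} we can fix $m$ such that
$$
\dens\{ t : f_t < \alpha-\zeta \} \le \zeta \quad \text{almost surely.}
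$$

Since $\alpha \le 2$, the Ces\`aro averages of $(\alpha-f_t)_+$ have upper limit at most $3\zeta$. The Ces\`aro averages of $f_t$ converge to $\alpha$ by \ref{W:exact}, so the same bound holds for $(f_t-\alpha)_+$. By Lemma~\ref{lem:maximal}, for $t$ outside a set of upper density at most $6\zeta/\epsilon \le \eta$, we have $\sum_{i<L}f_{t+i} \le (\alpha+\epsilon/2)L$ for all $L \ge 1$. Since $F$ is non-decreasing, this sum is at least $F(t+L)-F(t+m)$. Hence for such $t$,
$$
F(t+L) - F(t) \le mf_t + \sum_{i<L}f_{t+i} \le (\alpha+\epsilon/2)(L+m),
$$
which is at most $(\alpha+\epsilon)L$ when $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:candidates}]
Let $A$ be given by Lemma~\ref{lem:near} for $\eta/3$, and let $M := M(\mu,A)$. Let $\epsilon$ be given by Theorem~\ref{thm:few maps} for $M$ and $\delta$. For $I \in \Dc_t$, let $W_L(I)$ be the union of the cells $I' \in \Dc_{t+L}$ in $I$ with $\nu(I') \ge 2^{-(\alpha+\epsilon/2)L}\nu(I) > 0$. Define
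$$
A_L(I) := \Nc_{M2^{-L}}\big(z_I^{-1}W_L(I)\big), \qquad \Cc_L(I) := \{ g \in \G_M : \nu(g^{-1}A_L(I)) \ge 2^{-\epsilon L} \}.
$$
Since $z_I^{-1}$ is $2^t$-Lipschitz, $\#_L(A_L(I)) = O_M(2^{(\alpha+\epsilon/2)L})$. So Theorem~\ref{thm:few maps} gives $\#_L(\Cc_L(I)) \le 2^{\delta L}$ for large $L$, uniformly in $I$.

For $L \ge L_0$, let $Y_L(t,\ga)$ be the union of the sets $\ga^{-1}W_L(I)$ over the cells $I \in \Dc_t$ which are $A$-near $\ga$ and satisfy $z_I^{-1}\ga \notin \Cc_L(I)$. For $L < L_0$, let it be empty. The $2^{-L}$-neighborhood of each set $\ga^{-1}W_L(I)$ in this union lies in $(z_I^{-1}\ga)^{-1}A_L(I)$, and so has measure less than $2^{-\epsilon L}$. Thus Lemma~\ref{lem:avoid} applies with $p_L = O_A(2^{-\epsilon L})$ for $L \ge L_0$.

Take $L_0$ large. By Lemmas~\ref{lem:avoid}--\ref{lem:uniform}, for $t$ outside a set of upper density at most $\eta$, the cell $I_t$ is $A$-near $\ga_t$ and
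$$
\xi \in W_L(I_t) \quad \text{and} \quad \xi_t \notin Y_L(t,\ga_t) \quad \text{for all } L \ge L_0.
$$
Since $\xi_t = \ga_t^{-1}\xi$, these conditions force $z_{I_t}^{-1}\ga_t \in \Cc_L(I_t)$.
\end{proof}

\section{Relative positions lie in small sets} \label{sec:relative}

From now on, $\mu_1$ and $\mu_2$ are admissible and $\dim\nu_1 = \dim\nu_2 = \alpha < d$. Let $\varphi : U \to X$ be a conformal $C^{1+\beta}$ map, and identify $X$ with $\Kb\cup\{\infty\}$.

We call a ball $V$ a \emph{chart} if its closure is contained in $U$ and avoids $\infty$ and $\varphi^{-1}(\infty)$, and there is $s \in \Zb$ such that
$$
2^{-s-1}\dist(x,y) \le \dist(\varphi(x),\varphi(y)) \le 2^{-s+1}\dist(x,y) \quad \text{for all } x,y \in V.
$$
Countably many charts cover $U$ up to at most two points. For $x \in V$, let $\psi_x \in \G$ be the affine map $y \mapsto \varphi(x)+\varphi'(x)(y-x)$.

\begin{lemma} \label{lem:tangent}
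If $t$ is large and $x,y \in V$ lie in the same cell of $\Dc_t$, then
$$
z_{\varphi(y),t+s}^{-1}\,\psi_y\, z_{y,t} \in \G_3 \quad \text{and} \quad \dist\big(z_{y,t}^{-1}\psi_y^{-1}\psi_x z_{y,t},\ \id\big) = O_{\varphi,V}(2^{-\beta t}).
$$
\end{lemma}

\begin{proof}
The matrix $\mathsf{k}_{\varphi(y)}^{-1}\psi_y\mathsf{k}_y$ is upper triangular with entries $O_{\varphi,V}(1)$. If $a$ is its upper left entry, then $\abs{a}^{-2}$ is the metric derivative of $\varphi$ at $y$, so $2^{s-1} \le \abs{a}^2 \le 2^{s+1}$. Hence the first matrix in the statement has diagonal entries of modulus at most $\sqrt2$, and its remaining entry tends to zero as $t \to \infty$.

The matrix $\mathsf{k}_y^{-1}\psi_y^{-1}\psi_x\mathsf{k}_y$ is within $O(2^{-\beta t})$ of the identity. Its lower left entry is $O(2^{-(1+\beta)t})$, since $\abs{\psi_x(y)-\varphi(y)} = O(2^{-(1+\beta)t})$. The conjugation by the diagonal matrix multiplies this entry by $2^t$ and the upper right entry by $2^{-t}$.
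\end{proof}

For a pair of paths with $\xi' \in V$ and $\varphi(\xi') = \xi$, and for large $t$, we define the \emph{relative position}
$$
R_t := \ga_{t+s}^{-1}\,\psi_{\xi'}\,\ga'_t \in \G.
$$
It satisfies $R_t\xi'_t = \xi_{t+s}$. Moreover, for $t' > t$,
\begin{equation} \label{eqn:cocycle}
R_{t'} = u^{-1}R_tu', \quad \text{where} \quad u := \ga_{t+s}^{-1}\ga_{t'+s} \in \Ga_1, \quad u' := (\ga'_t)^{-1}\ga'_{t'} \in \Ga_2.
\end{equation}
We say that a statement holds for \emph{typical pairs} if there are sets $\Omega_1,\Omega_2$ of full measure, possibly depending on $\varphi$ and $V$, such that it holds for every such pair in $\Omega_1\times\Omega_2$.

The sets in Theorem~\ref{thm:candidates} depend on the cell $I_t$. We now confine $R_t$ to sets which depend neither on the paths nor on $\varphi$.

\begin{theorem} \label{thm:relative}
For every $\eta > 0$ there exists $M \ge 1$ such that: For every $\delta > 0$ there are $L_0$ and sets $\Pc_L \subset \G_M$ with $\#_L(\Pc_L) \le 2^{\delta L}$ for $L \ge L_0$, so that for every $\varphi$, every chart, and typical pairs,
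$$
\dens\{ t : R_t \notin \Pc_L \text{ for some } L_0 \le L \le \beta t/2 \} \le \eta.
$$
\end{theorem}

\begin{proof}
In this proof, implicit constants do not depend on $\varphi$ or $V$, although the meaning of ``large $t$'' does. Let $A$ be given by Lemma~\ref{lem:near} for $\mu_1$ and $\eta/4$, and let $M_2$ be given by Theorem~\ref{thm:candidates} for $\mu_2$ and $\eta/4$. With $I := \Dc_t(\xi')$, write
\begin{equation} \label{eqn:factor}
R_t = \big(\ga_{t+s}^{-1}\psi_{x_I}z_I\big)\big(z_I^{-1}\psi_{x_I}^{-1}\psi_{\xi'}z_I\big)\big(z_I^{-1}\ga'_t\big).
\end{equation}
Suppose $t$ is large and $\Dc_{t+s}(\xi)$ is $A$-near $\ga_{t+s}$. Then $\varphi(x_I)$ is within $O_A(2^{-t-s})$ of $\ga_{t+s}^+$. So by \ref{G:frame} and Lemma~\ref{lem:tangent}, the first factor lies in $\G_{M_1}$ for some $M_1 = M_1(\mu_1,A)$. Set $M := 2M_1M_2$.

Let $\epsilon$ be given by Theorem~\ref{thm:few maps} for $\mu_1$, $M$, and $\delta/2$. Let
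$$
A_L := \{ x \in X : \nu_2(\Dc_L(x)) \ge 2^{-(\alpha+\epsilon/2)L} \} \quad \text{and} \quad A_L^+ := \Nc_{C_*2^{-L}}(A_L).
$$
Here $C_* = C_*(M)$ is chosen so that $\Nc_{2^{-L}}(R'A_L) \subset RA_L^+$ whenever $R,R' \in \G_M$ lie in the same cell of $\Dc_L$. Define
$$
\Pc_L := \{ R \in \G_M : \nu_1(RA_L^+) \ge 2^{-\epsilon L} \}.
$$
We have $\#_L(A_L^+) = O(2^{(\alpha+\epsilon/2)L})$, and inversion is bi-Lipschitz on $\G_M$. So Theorem~\ref{thm:few maps} gives $\#_L(\Pc_L) \le 2^{\delta L}$ for large $L$.

Let $\Cc_L(I) \subset \G_{M_2}$ be the sets from Theorem~\ref{thm:candidates} for $\mu_2$, with $\epsilon/2$ in place of $\delta$. Let $t$ be large and let $\ga \in \Ga_1$ be a possible value of $\ga_{t+s}$. Consider the cells $I \in \Dc_t$ with $x_I \in V$ and $\ga^{-1}\psi_{x_I}z_I \in \G_{M_1}$. For each of them, $\varphi(x_I)$ is within $O(2^{-t-s})$ of $\ga^+$, by \ref{G:frame} and Lemma~\ref{lem:tangent}. So there are $O(1)$ such cells. Let $\Rc_L(t,\ga)$ be the set of elements of $\G_M$ which are within $2^{-L}$ of $\ga^{-1}\psi_{x_I}z_I\,\Cc_L(I)$ for one of these cells. Then
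$$
\#_L(\Rc_L(t,\ga)) = O(2^{\epsilon L/2}).
$$
For $L \ge L_0$, define
$$
Y_L(t+s,\ga) := \bigcup_{R \in \Rc_L(t,\ga)\smallsetminus\Pc_L} RA_L,
$$
and let $Y_L$ be empty in all other cases. Choose one such $R$ from each cell of $\Dc_L$ that occurs. The corresponding sets $RA_L^+$ cover the $2^{-L}$-neighborhood of $Y_L(t+s,\ga)$, and each has $\nu_1$-measure less than $2^{-\epsilon L}$. So Lemma~\ref{lem:avoid} applies to $\mu_1$ with $p_L = O(2^{-\epsilon L/2})$ for $L \ge L_0$.

If $L_0$ is large, then almost surely each of the following fails only for a set of $t$ of upper density at most $\eta/4$:
\begin{enumerate}[label=(\alph*)]
\item $\Dc_{t+s}(\xi)$ is $A$-near $\ga_{t+s}$.
\item $z_I^{-1}\ga'_t \in \Cc_L(I)$ for all $L \ge L_0$, where $I = \Dc_t(\xi')$.
\item $\xi'_t \in A_L$ for all $L \ge L_0$.
\item $\xi_{t+s} \notin Y_L(t+s,\ga_{t+s})$ for all $L \ge L_0$.
\end{enumerate}
For (c), this follows from \ref{W:exact} and \eqref{eqn:Birkhoff}.

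Suppose $t$ is large and satisfies (a)--(d), and let $L_0 \le L \le \beta t/2$. By Lemma~\ref{lem:tangent}, the middle factor in \eqref{eqn:factor} is within $o(2^{-L})$ of the identity. So (a) and (b) give $R_t \in \Rc_L(t,\ga_{t+s})$. By (c), we have $\xi_{t+s} = R_t\xi'_t \in R_tA_L$. So (d) forces $R_t \in \Pc_L$.
\end{proof}

\section{Relative positions are arithmetic} \label{sec:arithmetic}

We now assume in addition that $\mu_1$ and $\mu_2$ are algebraic, and prove Theorem~\ref{thm:shadow}. Since $\Pc_L$ is small, many different words lead from one of its cells to another. So $R_t$ almost conjugates short elements of $\Ga_2$ to short elements of $\Ga_1$, which places it close to an algebraic point of small height. This step is in the spirit of the arithmetic closing lemmas of homogeneous dynamics, as in \cite{EMV}. Combining a Diophantine bound with non-amenability to escape from abelian subgroups is an idea of Bourgain--Gamburd \cite{BG}.

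\subsection{Heights}

Fix a number field $\Lb \subset \Kb$ containing the entries of the matrices in both supports. For $h \ge 1$, let $\Ht(h)$ be the set of elements of $\G$ which are proportional to a matrix of algebraic integers of $\Lb$, all of whose Galois conjugates have modulus at most $2^h$. This set is finite. Let $\Ga_j(n)$ be the set of products of at most $n$ elements of $(\supp\mu_j)^{\pm1}$.

A non-zero algebraic integer has norm of modulus at least one. So if it lies in $\Lb$ and its conjugates are bounded by $2^h$, then its modulus is at least $2^{-[\Lb:\mathbb{Q}]h}$. Two non-proportional matrices, viewed as vectors in $\Lb^4$, have a non-zero $2\times2$ minor, to which we can apply this bound. Thus there is $C_0 = C_0(\mu_1,\mu_2)$ such that
\begin{equation} \label{eqn:Liouville}
\dist(F,F') \ge 2^{-C_0h} \quad \text{for all distinct } F,F' \in \Ht(h).
\end{equation}
Clearing denominators and increasing $C_0$, we also have
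\begin{equation} \label{eqn:height}
\Ga_1(n)\,\Ht(h)\,\Ga_2(n) \subset \Ht(h+C_0n).
\end{equation}

\begin{lemma} \label{lem:closing}
For every $M \ge 1$ there exists $C > 0$ such that for all $n \ge 1$: Suppose $R \in \G_M$, the elements $a_1,a_2 \in \Ga_1(n)$ do not commute, $b_1,b_2 \in \Ga_2(n)$, and
$$
\dist(a_iR,Rb_i) \le \vartheta \le 2^{-Cn} \quad \text{for } i = 1,2.
$$
Then $R$ is within $2^{Cn}\vartheta$ of $\Ht(Cn)$.
\end{lemma}

\begin{proof}
Choose lifts to $\SL_2(\Kb)$ with $\norm{a_iR-Rb_i} \le \vartheta$, and consider the linear map
$$
T(Z) := (a_1Z-Zb_1,\ a_2Z-Zb_2)
$$
on $2\times2$ matrices. After multiplication by a positive integer of size $2^{O(n)}$, its entries are algebraic integers of $\Lb$ with conjugates of size at most $2^{O(n)}$. So every non-zero minor of $T$ has modulus at least $2^{-O(n)}$, and hence so does its least non-zero singular value. Thus there is $Z \in \ker T$ with $\norm{Z-R} \le 2^{O(n)}\vartheta$. If $C$ is large, then $\det Z$ is close to $1$.

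If $Z' \in \ker T$, then $Z'Z^{-1}$ commutes with $a_1$ and $a_2$. The centralizer of a non-scalar $2\times2$ matrix is commutative, so $Z'Z^{-1}$ is scalar. Hence $\ker T$ is a line, and it is spanned by a vector whose coordinates are, up to sign, $3\times3$ minors of $T$. So $Z/\sqrt{\det Z} \in \Ht(O(n))$, and this element is within $O_M(2^{O(n)}\vartheta)$ of $R$.
\end{proof}

\begin{lemma} \label{lem:rare words}
For every $M \ge 1$ there exists $C_1 \ge 1$ such that: Suppose $\Pc \subset \G_M$ and $1 \le n \le L/(2C_1)$. Let $\Uc$ be the set of $u \in \Ga_1(n)$ for which there are $u' \in \Ga_2(n)$ and $R \in \Pc$ with
$$
u^{-1}Ru' \in \Pc \quad \text{and} \quad \dist(R,\Ht(C_1n)) > 2^{-L/2}.
$$
Then $\Uc$ is covered by $\#_L(\Pc)^2$ right cosets of abelian subgroups of $\Ga_1$.
\end{lemma}

\begin{proof}
For each $u \in \Uc$, fix such $u'$ and $R$, and set $R' := u^{-1}Ru'$. Sort the elements of $\Uc$ into classes according to the pair $(\Dc_L(R),\Dc_L(R'))$. Fix $u_0$ in one class, with data $u_0',R_0,R_0'$. For any $u$ in this class,
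$$
uu_0^{-1}R_0 = uR_0'(u_0')^{-1} \approx uR'(u_0')^{-1} = Ru'(u_0')^{-1} \approx R_0\,u'(u_0')^{-1},
$$
where both errors are $O_M(2^{O(n)-L})$. If two of the elements $uu_0^{-1} \in \Ga_1(2n)$ did not commute, then for $C_1$ large Lemma~\ref{lem:closing} would put $R_0$ within $2^{C_1n-L} \le 2^{-L/2}$ of $\Ht(C_1n)$. This is a contradiction. So these elements generate an abelian group $Z$, and the class lies in $Zu_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shadow}}

Fix $0 < \eta \le 1/100$, which will be specified at the end of the proof in terms of $\mu_1$, $\mu_2$, and $\beta$ only. Let $M$ be given by Theorem~\ref{thm:relative} for $\eta$, and let $C_1$ be given by Lemma~\ref{lem:rare words} for $M$. We may assume $C_0 \ge 1$. Set
$$
B := \frac{1}{\eta\min\{\chi_1,\chi_2\}}, \qquad \kappa := \frac{1}{4C_0C_1}, \qquad \kappa' := \frac{\kappa}{3B\log b}, \qquad \delta := \frac{c\kappa'}{4},
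$$
where $b$ and $c$ are the constants in \eqref{eqn:tau} and \ref{W:Kesten} for $\mu_1$. Let $L_0$ and $\Pc_L$ be given by Theorem~\ref{thm:relative} for this $\delta$. We will increase $L_0$ finitely many times, independently of $\varphi$. Let $n(L) := \lfloor\kappa L\rfloor$. We claim that the theorem holds with
$$
\Fc := \Ht(C_1n(L_0)).
$$

Let $\Uc_L$ be the set in Lemma~\ref{lem:rare words} for $\Pc = \Pc_L$ and $n = n(L)$. Let $\Ec$ be the event that $w_i \in \Uc_L$ for some $L \ge L_0$ and some $i \ge \kappa'L$. By \ref{W:Kesten},
$$
\Pb_1(\Ec) \le \sum_{L \ge L_0}\sum_{i \ge \kappa'L} 2^{2\delta L}\,C2^{-ci} = O(2^{-2\delta L_0}).
$$
By \eqref{eqn:Birkhoff}, we can take $L_0$ so large that $\dens\{ t : \sigma^{\tau(t)}\omega \in \Ec \} \le \eta$ almost surely.

Now fix $\varphi$. Since $\nu_2$ has no atoms and we use only countably many charts, it suffices to consider a typical pair in one chart. Let $T_0$ be the set of large $t$ such that
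\begin{enumerate}[label=(\roman*)]
\item $R_t \in \Pc_L$ for all $L_0 \le L \le \beta t/2$,
\item $\tau(t+s+\ell)-\tau(t+s) \le B\ell$ and $\tau'(t+\ell)-\tau'(t) \le B\ell$ for all $\ell \ge 1$, and
\item $\sigma^{\tau(t+s)}\omega \notin \Ec$.
\end{enumerate}
Lemma~\ref{lem:maximal}, applied to the increments of $\tau$ and $\tau'$, shows that (ii) fails on a set of upper density at most $2\eta$. So $\dens(\Nb\smallsetminus T_0) \le 4\eta$. Let $T_1 \subset T_0$ be the set of $t$ such that, for every $\ell \ge 1$, at most $\ell/4$ integers in $[t,t+\ell)$ lie outside $T_0$. By Lemma~\ref{lem:maximal} again,
\begin{equation} \label{eqn:T1}
\dens(\Nb\smallsetminus T_1) \le 16\eta.
\end{equation}

\medskip
\noindent\emph{Step 1: Approximation at each resolution.} Fix $t \in T_1$ and $L_0 \le L \le \beta t/2$, and let $\ell_0 := \lfloor n(L)/(2B)\rfloor$. By the definition of $T_1$, there is $\ell \in [\ell_0,2\ell_0)$ with $t+\ell \in T_0$. Write $R_{t+\ell} = u^{-1}R_tu'$ as in \eqref{eqn:cocycle}. By (i), both $R_t$ and $R_{t+\ell}$ lie in $\Pc_L$. By (ii), we have $u \in \Ga_1(n(L))$ and $u' \in \Ga_2(n(L))$.

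The element $u$ is the product of the first $i$ increments of $\sigma^{\tau(t+s)}\omega$, where $i \ge \ell_0/\log b-1$ by \eqref{eqn:tau}. When $L_0$ is large, this gives $i \ge \kappa'L$. So (iii) implies $u \notin \Uc_L$. By the definition of $\Uc_L$, there is
$$
F_{t,L} \in \Ht(C_1n(L)) \quad \text{with} \quad \dist(R_t,F_{t,L}) \le 2^{-L/2}.
$$

\medskip
\noindent\emph{Step 2: The approximation does not depend on the resolution.} Suppose also $L+1 \le \beta t/2$. The elements $F_{t,L}$ and $F_{t,L+1}$ are within $2^{1-L/2}$ of each other. If they were distinct, then by \eqref{eqn:Liouville} their distance would be at least
$$
2^{-C_0C_1\kappa(L+1)} = 2^{-(L+1)/4}.
$$
So they are equal, provided $L_0 \ge 6$. Hence all the $F_{t,L}$ are equal to $F_t := F_{t,L_0} \in \Fc$. Taking $L = \lfloor\beta t/2\rfloor$, we get
\begin{equation} \label{eqn:close}
\dist(R_t,F_t) \le 2^{1-\beta t/4} \quad \text{for all large } t \in T_1.
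\end{equation}

\medskip
\noindent\emph{Step 3: The approximation is consistent in time.} Let $t < t'$ be consecutive large elements of $T_1$. By \eqref{eqn:T1}, we have $t'-t \le 20\eta t$. Write $R_{t'} = u^{-1}R_tu'$ as in \eqref{eqn:cocycle}. By the limit in \eqref{eqn:tau}, the words $u$ and $u'$ have length at most $21\eta t/\min\{\chi_1,\chi_2\}$. So by \eqref{eqn:height} and \eqref{eqn:close}, there is $C_2$ depending only on $\mu_1$ and $\mu_2$ such that, for large $t$,
$$
u^{-1}F_tu',\ F_{t'} \in \Ht(C_2\eta t) \quad \text{and} \quad \dist(u^{-1}F_tu',F_{t'}) \le 2^{(C_2\eta-\beta/4)t}.
$$
We choose $\eta$ so that $(1+C_0)C_2\eta < \beta/4$. Then \eqref{eqn:Liouville} forces $F_{t'} = u^{-1}F_tu'$. This says that
$$
f := \ga_{t+s}F_t(\ga'_t)^{-1}
$$
is the same for all large $t \in T_1$.

Apply both sides of $f\ga'_t = \ga_{t+s}F_t$ to a point of $\Hb^{d+1}$, and let $t \to \infty$ in $T_1$. Since $\Fc$ is finite, \ref{W:contract} gives $f\xi' = \xi$. Finally, for all large $t \in T_1$,
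$$
w_{\tau(t+s)}^{-1}\,f\,w'_{\tau'(t)} = F_t \in \Fc.
$$
By \eqref{eqn:tau} and \eqref{eqn:T1}, the times $\tau(t+s)$ with $t \in T_1$ form a set of positive lower density. This finishes the proof. \qed

\end{document}
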